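\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Homom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mt}{\mathcal{M}_{2}}
\newcommand{\Ox}{O_{X}}
\newcommand{\Kx}{K_{X}}
\newcommand{\J}{J^{1}}
\newcommand{\qed}{{\ifhmode\unskip\nobreak\fi\quad\ensuremath\square}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1}\\*\ignorespaces}{\qed\par\medskip}

{\theorembodyfont{\slshape}\newtheorem{prop}{Proposition}}
{\theorembodyfont{\slshape}\newtheorem{thm}[prop]{Theorem}}
{\theorembodyfont{\slshape}\newtheorem{lemma}[prop]{Lemma}}

\title{A short proof of Hitching's theorem on symplectic bundles
without theta divisors in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a curve of genus two. Hitching proved that the determinantal linear
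system on the moduli space of rank four symplectic bundles over $X$ has exactly
six base points, one for each Weierstrass point. We give a short proof. For a
base point $W$, we use the symplectic form to pair a section of $W \otimes L$
with a section of $W \otimes M$, letting the degree one line bundles $L$ and $M$
vary independently. The zero divisor of this pairing is a sum of two pullbacks
of the theta divisor, and it determines both a Weierstrass point and $W$ itself.
The base scheme is reduced because the Kummer quartic lies on no quadric.
\end{abstract}

\section{Introduction}

We begin by fixing notation and stating the theorem, and then outline the proof.
Throughout, $X$ is a smooth irreducible complex projective curve of genus two,
and $J^d$ is the variety of line bundles of degree $d$ over $X$.

\medskip\noindent
\textbf{Definition:} A \textsl{symplectic bundle} is a vector bundle $W \to X$
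together with an everywhere nondegenerate alternating form
$\omega \colon W \otimes W \to \Ox$. We say that $W$ has \textsl{no theta
divisor} if $h^{0}(X, W \otimes L) > 0$ for every $L \in \J$.
\medskip

Let $\Mt$ be the moduli space of semistable symplectic bundles of rank four over
$X$, and $\Xi$ the determinantal line bundle, which generates its Picard group.

\subsection*{Theta divisors and base points}

We need the following general facts about $\Mt$. They enter only in the last
section.

\begin{thm} \label{moduli}
\begin{enumerate}
\item[(i)] Each $L \in \J$ defines a section $\vartheta_L$ of $\Xi$, which
vanishes at $W$ exactly when $h^{0}(X, W \otimes L) > 0$. Locally on the base of
a family $\{ W_t \}$, it is the determinant of a square matrix with kernel
$H^{0}(X, W_{t} \otimes L)$ and cokernel $H^{1}(X, W_{t} \otimes L)$.
\item[(ii)] If $W \in \Mt$ is stable as a vector bundle, then $\Mt$ is smooth of
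dimension ten at $W$, with tangent space $H^{1}(X, \Sym^{2} W)$, and there is a
universal family over an \'etale neighbourhood of $W$.
\item[(iii)] $h^{0}(\Mt, \Xi) = 10$.
\end{enumerate}
\end{thm}
\begin{pf}
For (i), see Drezet--Narasimhan \cite{DN} and Laszlo--Sorger \cite{LS}. Part
(ii) is the usual local description of Ramanathan's moduli space \cite{Ram} at a
stable bundle whose only automorphisms are $\pm 1$. Part (iii) is the level one
Verlinde formula for $\mathrm{Sp}_{4} = \mathrm{Spin}_{5}$, which gives
$2^{g-1}(2^{g}+1)$ in genus $g$; see \cite{LS} and Oxbury \cite{Oxb}, $\S$ 3.
\end{pf}

The first semistable bundles without theta divisors were found by Raynaud
\cite{Ray}. Beauville put symplectic forms on six of Raynaud's bundles in genus
two, and conjectured that $|\Xi|$ has no further base points. This was proved by
Hitching \cite{Hit}, Theorem 3:

\begin{thm} \label{main}
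The base scheme of $|\Xi|$ is reduced and has six points. These are the bundles
in $\Mt$ with no theta divisor, and they correspond canonically and bijectively
to the Weierstrass points of $X$.
\end{thm}

Hitching covers $\Mt$ by spaces of Lagrangian extensions and searches each of
them for base points, with the help of the Atiyah--Bott formula. He finds the
length of the base scheme from the Hilbert polynomial of $\Xi$. A shorter route
is due to Pauly \cite{Pau}, who proves the more general result that
$\mathcal{SU}_{X}(4, \Ox)$ has sixteen reduced base points, and identifies the
symplectic ones. Both authors start from the rank three subbundle generated by
the sections of $W \otimes \Kx$. Pauly then determines an extension class by
computing a linear span in $\PP^6$, takes the bilinear forms from Beauville's
construction with the Heisenberg group, and proves reducedness with Pfaffian
divisors.

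Our purpose is to give a simpler proof of Theorem \ref{main}. It needs none of
the tools just listed, and quotes no result of \cite{Hit}, \cite{Pau} or
\cite{Ray}. It rests on one identity. If $W \in \Mt$ has no theta divisor, then
$W \otimes L$ has a single section $s_L$ up to scalar for general $L \in \J$.
We show that, when the $s_L$ are suitably normalised,
\begin{equation} \label{identity}
\omega \big( s_{L}(x), s_{M}(x) \big) \ = \
\vartheta \big( LM(-x) \big) \cdot \vartheta \big( LM^{-1}(w) \big)
\end{equation}
for a Weierstrass point $w$, where $\vartheta$ is an equation of the theta
divisor in $\J$. The first factor appears because a general line bundle of degree
two has only one section, and the second is found by a Chern class calculation.
Conversely, the right hand side of (\ref{identity}) recovers $W$ and $\omega$.

The paper is arranged as follows. In $\S$ 2 we introduce the divisors of the two
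factors in (\ref{identity}), and in $\S$ 3 the divisor of the left hand side. In
$\S$ 4 we construct a bundle $W_w$ satisfying (\ref{identity}) for each $w$. In
$\S$ 5 we prove (\ref{identity}) in general and deduce that $W \cong W_w$.
Reducedness is proved in $\S$ 6.

Several ingredients are not new. The $W_w$ are Raynaud's bundles, and the proof
that they are semistable is his. Their forms are Beauville's (see \cite{Hit},
$\S$ 9.2); we obtain them from a version of the classical addition formula for
$\vartheta(u+v) \vartheta(u-v)$. The idea of assembling the $s_L$ into a line
bundle on the Jacobian, so as to obtain a map from a bundle of Raynaud's type to
$W$, is found in Hein \cite{Hei}, $\S$ 4. The pairing in (\ref{identity}) occurs
for $M = \Kx L^{-1}$ in \cite{Hit}, $\S$ 2. What we add is the determination of
this pairing for independent $L$ and $M$, and the use of the Kummer surface to
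prove reducedness.

\section{Some divisors on $X \times \J \times \J$}

Let $\Theta \subset \J$ be the curve of effective line bundles. It is preserved
by the involution $\iota \colon L \mapsto \Kx L^{-1}$. For $\alpha \in J^0$ we put
$\Theta_{\alpha} = \{ L : L\alpha \in \Theta \}$. We identify the groups
$H^{2}(J^{d}, \Z)$ by translation, and write $\theta$ for the class of $\Theta$.
The following facts are classical; see Birkenhake--Lange \cite{BL}, chaps.\ 2, 4,
10 and 11.
\begin{enumerate}
\item[(J1)] The class $\theta$ is ample and $\theta^{2} = 2$. Every effective
divisor of class $\theta$ on $\J$ is $\Theta_{\alpha}$ for a unique $\alpha$.
Moreover, $\Theta_{\alpha} + \Theta_{\beta} \sim \Theta_{\alpha\beta} + \Theta$.
\item[(J2)] Multiplication by $n$ acts on $H^2$ as $n^2$. In particular, $\iota$
acts trivially.
\item[(J3)] We have $h^{0}(\J, 2\Theta) = 4$, and $|2\Theta|$ has no base points.
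The associated map $\phi \colon \J \to \PP^3$ satisfies $\phi \circ \iota = \phi$.
Its image, the Kummer surface, is an irreducible quartic, and so lies on no
quadric.
\end{enumerate}

For $\kappa \in \J$, we define subvarieties of $X \times \J \times \J$ by
\[ \Sigma = \{ (x,L,M) : LM(-x) \in \Theta \}, \qquad
\Gamma_{\kappa} = \{ (x,L,M) : LM^{-1}\kappa \in \Theta \}. \]
Each is the pullback of $\Theta$ by a smooth map with connected fibres, and hence
is a prime divisor. By (J1), the divisor $\Gamma_{\kappa}$ determines $\kappa$.
We call a divisor \textsl{symmetric} if it is invariant under exchanging $L$ and
$M$, and we refer to $\{ L = M \}$ as the \textsl{diagonal}.

\begin{lemma} \label{divisors}
\begin{enumerate}
\item[(i)] The restrictions of $O(\Sigma)$ and $O(\Gamma_{\kappa})$ to
$X \times \{ (L,M) \}$ are $LM$ and $\Ox$ respectively.
\item[(ii)] The divisor $\Sigma + \Gamma_{\kappa}$ is symmetric and contains the
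diagonal if and only if $\kappa = \Ox(w)$ for a Weierstrass point $w$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The map $x \mapsto LM(-x)$ embeds $X$ as a translate of $\Theta$, so the
restriction of $O(\Sigma)$ has degree two. For general $(L,M)$, the system $|LM|$
consists of one divisor $a + b$ with $a \neq b$, and $\Sigma$ meets the curve
exactly at $a$ and $b$. The restriction is therefore $LM$ for general $(L,M)$,
and so for all $(L,M)$. As for $\Gamma_{\kappa}$, it is pulled back from
$\J \times \J$.

(ii) The divisor $\Sigma$ is symmetric and does not contain the diagonal, which
is irreducible. Since $\iota\Theta = \Theta$, exchanging $L$ and $M$ takes
$\Gamma_{\kappa}$ to $\Gamma_{\iota\kappa}$. Finally, $\Gamma_{\kappa}$ contains
the diagonal exactly when $\kappa \in \Theta$. So the two conditions say that
$\kappa^{2} = \Kx$ and that $\kappa$ is effective.
\end{pf}

\noindent
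\textbf{Notation:} We write $p$ and $q$ for the projections of $X \times \J$ to
$X$ and $\J$, and omit $p^*$ in tensor products. A \textsl{Poincar\'e bundle} is a
line bundle $P$ over $X \times \J$ which restricts to $L$ on each
$X \times \{ L \}$. Any two differ by the pullback of a line bundle over $\J$. We
denote by $P^{(2)}$ the tensor product of the two pullbacks of $P$ to
$X \times \J \times \J$. A section $s$ of $W \otimes P$ restricts to sections
$s_{L} \in H^{0}(X, W \otimes L)$.

\section{Stability and sections of bundles without theta divisors}

The next two statements are known; see \cite{Ray}, Prop.\ 1.6.2, and \cite{Hit},
$\S$ 3. In genus two their proofs take a few lines.

\begin{lemma} \label{ranktwo}
If $E \to X$ is semistable of degree zero and has rank one or two, then
$H^{0}(X, E \otimes L) = 0$ for general $L \in \J$.
\end{lemma}
\begin{pf}
This holds for line bundles of degree zero, and hence for their extensions. So
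let $E$ be stable of rank two. Then $h^{1}(X, E \otimes \Kx) = 0$ and
$h^{0}(X, E \otimes \Kx) = 2$. A line subbundle of $E \otimes \Kx$ has degree at
most one, so it cannot contain two independent sections. The two sections are
thus independent at a general point $x$, that is,
$H^{0}(X, E \otimes \Kx(-x)) = 0$. We conclude by semicontinuity.
\end{pf}

In the rest of this section, $W$ is a semistable symplectic bundle of rank four
with no theta divisor.

\begin{lemma} \label{stable}
The vector bundle $W$ is stable.
\end{lemma}
\begin{pf}
Suppose $E$ is a proper nonzero subbundle of degree zero. As
$W/E^{\perp} \cong E^*$, so is $E^{\perp}$, and we may assume that $E$ has rank
at most two. Filter $W$ by $0 \subset E \subset W$ if the rank is two, and by
$0 \subset E \subset E^{\perp} \subset W$ if it is one. Lemma \ref{ranktwo}
applies to all the successive quotients. Hence $H^{0}(X, W \otimes L) = 0$ for
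general $L$, a contradiction.
\end{pf}

\begin{lemma} \label{pairing}
Let $M \in \J$, and let $t$ be a nonzero section of $W \otimes M$. For general
$L \in \J$, the map
\[ \omega( \, \cdot \, , t) \colon H^{0}(X, W \otimes L) \to H^{0}(X, LM) \]
is injective. In particular, $h^{0}(X, W \otimes L) = 1$ for general $L$.
\end{lemma}
\begin{pf}
By stability, $t$ embeds $M^{-1}$ as a subbundle of $W$. Its orthogonal $F$ is
the kernel of $\omega( \, \cdot \, , t) \colon W \to M$, and $F/M^{-1}$ has rank
two and degree zero. This quotient is semistable, since a line subbundle of
positive degree would lift to a rank two subbundle of $W$ of nonnegative degree.
Lemma \ref{ranktwo} now gives $H^{0}(X, F \otimes L) = 0$ for general $L \neq M$,
which is the first statement. The second follows because $h^{0}(X, LM) = 1$ unless
$LM = \Kx$.
\end{pf}

Let $P$ be a Poincar\'e bundle. Locally on $\J$, the sheaf $q_{*}(W \otimes P)$
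is the kernel of a map of vector bundles, so it is reflexive. It has rank one by
Lemma \ref{pairing}, and is therefore a line bundle. After twisting $P$ by the
inverse of this line bundle, we have
\[ q_{*}(W \otimes P) = O_{\J} \cdot s \]
for a section $s$ of $W \otimes P$. We call such a pair $(P,s)$
\textsl{normalised}. This condition determines $P$ up to isomorphism and $s$ up
to a scalar. By base change, $s_{L} \neq 0$ for general $L$. Hence, by Lemma
\ref{pairing}, the section
\[ (x,L,M) \mapsto \omega \big( s_{L}(x), s_{M}(x) \big) \]
of $P^{(2)}$ is not identically zero.

\medskip\noindent
\textbf{Definition:} We write $Z(W) \subset X \times \J \times \J$ for the
divisor of this section.
\medskip

As $W$ is stable, $\omega$ is unique up to a scalar, so $Z(W)$ depends only on
the isomorphism class of the vector bundle $W$. As $\omega$ is alternating,
$Z(W)$ is symmetric and contains the diagonal. The precise meaning of
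(\ref{identity}) is that $Z(W) = \Sigma + \Gamma_{\Ox(w)}$.

\section{Six examples}

Let $w$ be a Weierstrass point, and put $\kappa = \Ox(w)$. By Lemma
\ref{divisors} (i),
\[ P_{w} := O(\Sigma + \Gamma_{\kappa})|_{X \times \J \times \{ \kappa \}}
\otimes \kappa^{-1} \]
is a Poincar\'e bundle. By (J1), for any $\alpha \in J^0$ with
$\alpha^{2} = \kappa(-x)$ we have
\begin{equation} \label{fibre}
P_{w}|_{\{ x \} \times \J} \ \cong \ O(\Theta_{\kappa(-x)} + \Theta)
\ \cong \ O(2\Theta_{\alpha}).
\end{equation}
It follows from (J3) that
\[ W_{w} := ( p_{*} P_{w} )^{*} \]
is a vector bundle of rank four, and that the evaluation map
$p^{*}p_{*}P_{w} \to P_w$ is surjective. We regard this map as a nowhere
vanishing section $e$ of $W_{w} \otimes P_w$. For $x = w$ we may take $\alpha$ to
be trivial, so
\begin{equation} \label{kummer}
W_{w}|_{w} = H^{0}(\J, 2\Theta)^{*} \quad \hbox{and} \quad
[ e_{L}(w) ] = \phi(L) \in \PP^3 .
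\end{equation}

\begin{prop} \label{example}
The bundle $W_w$ is semistable, has no theta divisor, and carries a symplectic
form $\omega_w$. The pair $(P_{w}, e)$ is normalised, and
$Z(W_{w}) = \Sigma + \Gamma_{\kappa}$.
\end{prop}
\begin{pf}
Each $e_L$ is nonzero, so $W_w$ has no theta divisor.

For semistability, let $f \colon Y \to X$ be a connected component of the \'etale
cover $\{ (x, \alpha) : \alpha^{2} = \kappa(-x) \}$. By (\ref{fibre}) and the
seesaw principle, the automorphism $(x, \alpha, L) \mapsto (x, \alpha, L\alpha)$
of $Y \times \J$ carries the pullback of $P_w$ to $N \boxtimes O(2\Theta)$, for
some line bundle $N \to Y$. Hence $f^{*}W_{w}^{*} \cong N^{\oplus 4}$. This is
semistable, and therefore so is $W_w$.

To construct the form, we first show that
\[ O(\Sigma + \Gamma_{\kappa}) \ \cong \ P_{w}^{(2)}. \]
Both sides restrict to $LM$ on $X \times \{ (L,M) \}$, so by seesaw it is enough
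to compare them on $\{ w \} \times \J \times \J$. There the right hand side is
$O(2\Theta) \boxtimes O(2\Theta)$. On $\{ w \} \times \J \times \{ M \}$, the
divisor $\Sigma + \Gamma_{\kappa}$ cuts out
$\Theta_{M\kappa^{-1}} + \Theta_{M^{-1}\kappa} \sim 2\Theta$. Since
$\Sigma + \Gamma_{\kappa}$ is symmetric, a second application of seesaw proves
the claim.

By the K\"unneth formula, the direct image of $P_{w}^{(2)}$ on $X$ is
$W_{w}^{*} \otimes W_{w}^*$. Thus there is a bilinear form $\omega_w$ on $W_w$,
unique up to a scalar, such that $\omega_{w}( e_{L}(x), e_{M}(x) )$ has divisor
$\Sigma + \Gamma_{\kappa}$.

Fix $x \in X$. For each $M$, the linear form $\omega_{w}( \, \cdot \, , e_{M}(x))$
on $W_{w}|_x$ is a section of $P_{w}|_{\{ x \} \times \J}$ with divisor
$\Theta_{M(-x)} + \Theta_{M^{-1}\kappa}$. A given divisor arises from at most two
$M$, so these divisors do not all lie in a pencil. Hence $\omega_w$ has rank at
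least three at every point.

The transpose of $\omega_w$ defines the same divisor, so $\omega_w$ is either
symmetric or alternating. As $\Gamma_{\kappa}$ contains the diagonal, we have
$\omega_{w}( e_{L}(w), e_{L}(w) ) = 0$ for all $L$. If $\omega_w$ were symmetric,
then by (\ref{kummer}) the Kummer surface would lie on a quadric. So $\omega_w$
is alternating. Its rank is then even, and so is everywhere four.

Lastly, $e$ generates the line bundle $q_{*}(W_{w} \otimes P_{w})$, since a zero
at $L$ would force $e_{L} = 0$. Thus $(P_{w}, e)$ is normalised, and
$Z(W_{w}) = \Sigma + \Gamma_{\kappa}$ by the choice of $\omega_w$.
\end{pf}

\section{Characterisation of the bundles without theta divisors}

Let $W$ again be any semistable symplectic bundle of rank four with no theta
divisor, and let $(P,s)$ be its normalised pair. The following proposition is the
main step.

\begin{prop} \label{factor}
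We have $Z(W) = \Sigma + \Gamma_{\Ox(w)}$ for some Weierstrass point $w$.
\end{prop}
\begin{pf}
Let $\lambda \in H^{2}(\J, \Z)$ be the class of $P|_{\{ x \} \times \J}$, which
does not depend on $x$. We will show that both $4\theta - 2\lambda$ and
$2\lambda - 4\theta$ are classes of effective (possibly zero) divisors.

\medskip\noindent
\textbf{(a)} Consider the rank one sheaf $R = R^{1}q_{*}(W \otimes P)$. Since
$\det W$ is trivial, $W$ has the same class as $\Ox^{\oplus 4}$ in the
Grothendieck group of $X$. Since $q_{*}(W \otimes P)$ is trivial, the
determinantal description of $\Theta$ gives
\[ c_{1}(R) \ = \ 4 \big( c_{1}(R^{1}q_{*}P) - c_{1}(q_{*}P) \big) \ = \ 4\theta . \]
The line bundles $\Kx \otimes P^{-1}$ and $(1 \times \iota)^{*}P$ both restrict
to $\Kx L^{-1}$ on $X \times \{ L \}$. Hence
\[ \Kx \otimes P^{-1} \ \cong \ (1 \times \iota)^{*}P \otimes q^{*}A \]
for some line bundle $A \to \J$. Restricting to $\{ x \} \times \J$ and using
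(J2), we find $c_{1}(A) = -2\lambda$. By relative Serre duality and the
isomorphism $W^{*} \cong W$,
\[ R^{*} \ \cong \ q_{*}(W \otimes \Kx \otimes P^{-1})
\ \cong \ \iota^{*}q_{*}(W \otimes P) \otimes A \ \cong \ A . \]
The quotient of $R$ by its torsion subsheaf $T$ agrees with $R^{**} = A^{-1}$
away from a finite set. Therefore $4\theta - 2\lambda = c_{1}(T)$, and the first
Chern class of a torsion sheaf is effective.

\medskip\noindent
\textbf{(b)} Suppose $(x,L,M) \in \Sigma$ and $LM \neq \Kx$. Then
$h^{0}(X, LM) = 1$ and $LM(-x)$ is effective, so \emph{every} section of $LM$
vanishes at $x$. This applies in particular to $\omega(s_{L}, s_{M})$. Such points
are dense in $\Sigma$, so $Z(W) - \Sigma$ is effective. By Lemma \ref{divisors}
(i) it has degree zero on the curves $X \times \{ (L,M) \}$, and so it misses the
general one. It is therefore the pullback of an effective divisor $G$ on
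$\J \times \J$. Restricting to $\{ x \} \times \J \times \J$, we obtain
\begin{equation} \label{classG}
[G] \ = \ \mathrm{pr}_{1}^{*}\lambda + \mathrm{pr}_{2}^{*}\lambda - m^{*}\theta ,
\qquad \hbox{where } m(L,M) = LM .
\end{equation}
Let $d \colon \J \times \J \to J^0$ be the map $(L,M) \mapsto LM^{-1}$. This is a
trivial fibration, with fibres $\{ (M\alpha, M) : M \in \J \} \cong \J$. On each
fibre, $m$ is multiplication by two, up to translations. By (\ref{classG}) and
(J2), then, $G$ cuts out an effective divisor of class $2\lambda - 4\theta$ on a
general fibre of $d$.

\medskip
The classes of the effective divisors in (a) and (b) add up to zero. Intersecting
with the ample class $\theta$, we see that both divisors are zero. Thus
$\lambda = 2\theta$, and $G$ misses the general fibre of $d$. It follows that
$G = d^{*}G_0$ for an effective divisor $G_0$ on $J^0$. Restricting
(\ref{classG}) to $\J \times \{ M \}$ gives $[G_{0}] = \lambda - \theta = \theta$.
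By (J1), we have $G_{0} = \{ \alpha : \alpha\kappa \in \Theta \}$ for some
$\kappa \in \J$; in other words, $Z(W) = \Sigma + \Gamma_{\kappa}$. Since $Z(W)$
is symmetric and contains the diagonal, Lemma \ref{divisors} (ii) completes the
proof.
\end{pf}

\begin{thm} \label{classification}
The map $w \mapsto W_w$ is a bijection from the set of Weierstrass points of $X$
to the set of bundles in $\Mt$ with no theta divisor.
\end{thm}
\begin{pf}
The $W_w$ are stable by Lemma \ref{stable}, and their divisors $Z(W_{w})$ are
distinct by Prop.\ \ref{example}. So the map is injective.

For surjectivity, let $W$, $(P,s)$ and $w$ be as in Prop.\ \ref{factor}, and put
$\kappa = \Ox(w)$. Then $P^{(2)} \cong O(\Sigma + \Gamma_{\kappa})$. Restricting
to $X \times \J \times \{ \kappa \}$, we find $P \cong P_w$. By the projection
formula,
\[ H^{0}(X \times \J, W \otimes P_{w}) \ = \ H^{0}(X, W \otimes p_{*}P_{w})
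\ = \ \Homom(W_{w}, W), \]
so $s = h(e)$ for a homomorphism $h \colon W_{w} \to W$. Now
\[ (h^{*}\omega) \big( e_{L}(x), e_{M}(x) \big) = \omega \big( s_{L}(x), s_{M}(x) \big) \]
has divisor $\Sigma + \Gamma_{\kappa}$. This property characterises $\omega_w$ up
to a nonzero scalar, so after rescaling $h$ we have $h^{*}\omega = \omega_w$.
Because $\omega_w$ is nondegenerate, $h$ is injective on every fibre. Both
bundles have rank four, so $h$ is an isomorphism of symplectic bundles.
\end{pf}

The bijection is canonical, as the construction of $W_w$ depends on nothing
but $w$.

\section{Reducedness of the base locus}

As in Pauly \cite{Pau}, we show that the differentials of suitable sections of
$\Xi$ span the cotangent space. We use the sections $\vartheta_L$, and work in
the fibre of $W_w$ over $w$. The symmetry $\phi \circ \iota = \phi$ was used in
this fibre, for another purpose, in \cite{Hit}, $\S$ 9.3.

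\begin{prop} \label{differentials}
For each Weierstrass point $w$, the differentials of the sections $\vartheta_L$
span the cotangent space of $\Mt$ at $W_w$.
\end{prop}
\begin{pf}
Write $W = W_w$ and $\omega = \omega_w$. We use $\omega$ to identify $\Sym^{2}W$
with the bundle of infinitesimal automorphisms of $(W, \omega)$. By Theorem
\ref{moduli} (ii) and Serre duality, the cotangent space is
$H^{0}(X, \Kx \otimes \Sym^{2}W)$, and has dimension ten.

Let $L$ be general. By Lemma \ref{pairing}, the spaces $H^{0}(X, W \otimes L)$ and
$H^{1}(X, W \otimes L)^{*} = H^{0}(X, W \otimes \Kx L^{-1})$ are spanned by $e_L$
and $e_{\iota L}$ respectively. At a matrix of corank one, the derivative of the
determinant in a given direction is, up to a fixed nonzero factor, the induced map
from the kernel to the cokernel. For the matrix of Theorem \ref{moduli} (i) and a
direction $\xi \in H^{1}(X, \Sym^{2}W)$, this map is cup product with $\xi$. So
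$d\vartheta_L$ is a nonzero multiple of the linear form
\[ \xi \ \mapsto \ \omega( \xi \cup e_{L}, \, e_{\iota L} ) \ \in \ H^{1}(X, \Kx) = \C , \]
that is, of the product
$e_{L} \cdot e_{\iota L} \in H^{0}(X, \Kx \otimes \Sym^{2}W)$.

We evaluate this product at $w$. By (\ref{kummer}) and (J3), the result is a
nonzero multiple of $v^2$, where $v \in W|_w$ represents the point
$\phi(L) = \phi(\iota L)$. Since no quadric contains a dense subset of the Kummer
surface, these squares span the ten-dimensional space $\Sym^{2}(W|_{w})$. Hence
the $d\vartheta_L$ span a space of dimension at least ten.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $B \subset \Mt$ be the scheme of common zeros of the sections $\vartheta_L$.
By Theorem \ref{moduli} (i) and Theorem \ref{classification}, its points are the
six bundles $W_w$, and by Prop.\ \ref{differentials} it is reduced. The same
proposition shows that ten of the $\vartheta_L$ are linearly independent. By
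Theorem \ref{moduli} (iii) they span $H^{0}(\Mt, \Xi)$, so $B$ is the base scheme
of $|\Xi|$.
\end{pf}

\end{document}
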